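\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\sd}{\mathrm{sd}\,}

\title{On the realization of suspensions by permutation complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation complex has one simplex for each subword of a given set of permutations. Chach\'olski, Levi and Meshulam proved that every finite simplicial complex becomes homotopy equivalent to a permutation complex after sufficiently many suspensions. We prove this in a few lines, by writing down permutations on two extra letters that realize the double suspension. A separate argument gives the sharp form of the theorem: up to homotopy, permutation complexes are exactly the suspensions of nonempty finite complexes.
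\end{abstract}

\section{Introduction}

The complex of all injective words on a finite alphabet is homotopy equivalent to a wedge of spheres, by work of Farmer \cite{Farmer} and of Bj\"orner and Wachs \cite{BW}. Motivated by directed flag complexes in neuroscience, Chach\'olski, Levi and Meshulam \cite{CLM} studied its subcomplexes generated by permutations, and found that their topology is much richer. The purpose of this note is to give a simpler proof of their realization theorem.

We first fix the terminology. A \emph{permutation} of a nonempty finite alphabet is a word that uses each letter exactly once. A \emph{subword} is a subsequence, not necessarily consecutive.

\begin{definition}
The complex \emph{generated} by a set of words without repeated letters has one $(k-1)$-simplex for each word of length $k$ that is a subword of a member of the set. The faces of a simplex are its subwords. A \emph{permutation complex} is a complex generated by a nonempty set of permutations of one alphabet.
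\end{definition}

\noindent
The complex defined in \cite{CLM} is the barycentric subdivision of this one, so the two are homeomorphic. We identify a complex with its set of words, including the empty word. If all the generators begin with the same letter, or all end with the same letter, then the complex is a cone with that letter as apex. We write $*$ for the join, $\Sigma Y=S^0*Y$ for the suspension, and $[n]=\{1,\ldots,n\}$.

\begin{theorem}[{\cite[Theorem 1.5]{CLM}}]
\label{t:clm}
Every finite simplicial complex $Y$ has an iterated suspension $\Sigma^rY$, $r\geq 1$, that is homotopy equivalent to a permutation complex.
\end{theorem}

\noindent
The only earlier proof we know is the one in \cite{CLM}. It represents the face poset of $Y$ as an intersection of $d$ linear orders and appends $2d$ auxiliary letters. It then identifies all intersections of the resulting $d$ simplices with joins of order complexes, and recovers their union by an induction that uses the nerve lemma. This gives $r=2d-1$, which is unbounded as $Y$ varies.

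Our first result proves Theorem \ref{t:clm} with $r=2$, directly from the faces of $Y$. Regard a set $F\subset[n]$ and its complement $F^c=[n]\setminus F$ as increasing words, and let $a,b$ be two new letters.

\begin{theorem}
\label{t:two}
Let $Y$ be a simplicial complex with vertices in $[n]$, where $n\geq1$ and $\emptyset$ counts as a face. The permutations
\[
1\,2\cdots n\,a\,b \qquad\text{and}\qquad a\,F\,b\,F^c\quad (F\in Y)
\]
generate a complex homotopy equivalent to $\Sigma^2Y$.
\end{theorem}

\noindent
The proof consists of two applications of the fact that a union of two contractible complexes is the suspension of their intersection. It needs no posets, no subdivision, no nerve lemma and no induction.

It was asked in \cite{CLM} whether suspensions are needed at all, and in particular whether $\mathbb{RP}^2$ is realizable. Govc \cite{Govc} recently showed that it is not, by proving that permutation complexes have free fundamental groups. Our second result determines the realizable homotopy types completely.

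\begin{theorem}
\label{t:sharp}
A space is homotopy equivalent to a permutation complex if and only if it is homotopy equivalent to $\Sigma Y$ for some nonempty finite simplicial complex $Y$.
\end{theorem}

\noindent
Thus $r=1$ suffices for every nonempty $Y$. Since a suspension has free fundamental group, Govc's theorem also follows. The same class of homotopy types is known to arise from independence complexes of bipartite graphs, by Nagel and Reiner \cite{NR} and independently Jonsson \cite{Jonsson}.

Section \ref{s:two} contains the entire proof of Theorem \ref{t:two}, and hence of Theorem \ref{t:clm}. The later sections are not needed for it. Section \ref{s:few} recovers the count of permutations and letters in the detailed version of Theorem \ref{t:clm} given in \cite{CLM}. Theorem \ref{t:sharp} is proved in Section \ref{s:sharp}, and Section \ref{s:con} lists two questions.

\section{Realizability of Double Suspensions}
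\label{s:two}

Collapsing a contractible subcomplex of a CW complex to a point is a homotopy equivalence \cite[Proposition 0.17]{Hatcher}. We use the following classical consequence, which is also the starting point in \cite{CLM}.

\begin{lemma}
\label{l:union}
If $A$ and $B$ are contractible subcomplexes of a CW complex, then $A\cup B\simeq\Sigma(A\cap B)$.
\end{lemma}

\begin{proof}
If $A\cap B=\emptyset$, both sides are equivalent to $S^0$. Otherwise attach to $B$ a cone $C$ over $A\cap B$. Then
$A\cup B\simeq (A\cup B)/A=(B\cup C)/C\simeq (B\cup C)/B=\Sigma(A\cap B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Let $A$ be the complex generated by the words $aFbF^c$, and let $B$ be the simplex $12\cdots nab$. As $A$ is a cone with apex $a$, Lemma \ref{l:union} gives $A\cup B\simeq\Sigma(A\cap B)$.

The words of $B$ are $G$, $Gb$, $Ga$ and $Gab$, where $G\subset[n]$. Among these,
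\begin{itemize}
\item $G$ always lies in $A$, being a subword of $ab12\cdots n$ (take $F=\emptyset$);
\item $Gb$ lies in $A$ if and only if $G\in Y$;
\item $Ga$ and $Gab$ lie in $A$ if and only if $G=\emptyset$.
\end{itemize}
So $A\cap B$ is the union of the full simplex on $[n]$ and the cone $(Y\sqcup\{a\})*b$. These two contractible complexes meet in $Y$. By Lemma \ref{l:union} again, $A\cap B\simeq\Sigma Y$, and therefore $A\cup B\simeq\Sigma^2Y$.
\end{proof}

\begin{example}
The proof is unchanged if $F$ runs only over $\emptyset$ and the maximal faces of $Y$. The six-vertex triangulation of $\mathbb{RP}^2$ has ten triangles, so it yields $12$ permutations of $8$ letters that realize $\Sigma^2\mathbb{RP}^2$. For the same triangulation, \cite[Example 2.6]{CLM} obtains $\Sigma^{29}\mathbb{RP}^2$ from the general construction there, and is followed by an example of Govc that realizes $\Sigma\mathbb{RP}^2$ on four letters.
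\end{example}

\section{Realizability by Few Permutations}
\label{s:few}

The detailed version of Theorem \ref{t:clm} in \cite{CLM} spends more suspensions but controls the number of permutations. For completeness we show that it too follows from Lemma \ref{l:union} alone. The permutations in this section are those of \cite{CLM}; only the verification is shortened.

Recall that the \emph{order dimension} of a poset is the least number of linear orders whose intersection is the given order.

\begin{theorem}[{\cite[Theorem 2.5]{CLM}}]
\label{t:few}
Suppose that the poset $P$ of nonempty faces of $Y$ has $N\geq1$ elements and order dimension $d$. Then some $d$ permutations of $N+2d$ letters generate a complex homotopy equivalent to $\Sigma^{2d-1}Y$.
\end{theorem}

\begin{proof}
If $d=1$ then $Y$ is a point and any single permutation works, so let $d\geq 2$. Write $d$ linear orders with intersection $P$ as words $\tau_1,\ldots,\tau_d$. Let $X_k$ be the simplex given by $\tau_k\,a_1b_1\cdots a_db_d$ with $a_k$ and $b_k$ interchanged. The letter $a_j$ has the same set of predecessors in all the $X_k$ with $k\neq j$. Hence any complex formed from these $X_k$ by unions and intersections is a cone with apex $a_j$.

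For $0\leq k<d$ put $Z_k=X_1\cap\cdots\cap X_k\cap(X_{k+1}\cup\cdots\cup X_d)$. If $k\geq1$, then $Z_{k-1}$ is the union of
\[
X_1\cap\cdots\cap X_k\qquad\text{and}\qquad X_1\cap\cdots\cap X_{k-1}\cap(X_{k+1}\cup\cdots\cup X_d).
\]
These are cones with apexes $a_d$ and $a_k$, and they meet in $Z_k$. Thus $Z_{k-1}\simeq\Sigma Z_k$, and so $\bigcup_kX_k=Z_0\simeq\Sigma^{d-1}Z_{d-1}$. A word of $Z_{d-1}=\bigcap_kX_k$ is a chain of $P$ followed by at most one letter from each pair $a_j,b_j$. So $Z_{d-1}$ is the join of the barycentric subdivision $\sd Y$ with $d$ copies of $S^0$, which is $\Sigma^dY$.
\end{proof}

\section{The Homotopy Types of Permutation Complexes}
\label{s:sharp}

The two directions of Theorem \ref{t:sharp} are Propositions \ref{p:all} and \ref{p:only} below. The first needs some preparation.

Let $\prec$ be a partial order on $[n]$ such that $i\prec j$ implies $i<j$. Let $Y$ be its complex of chains, each written as an increasing word. For $F\in Y$, let $\overline F$ list $[n]\setminus F$ in \emph{decreasing} order. Define three permutation complexes on $[n]$:
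\begin{itemize}
\item $U$ is generated by the words $F\,\overline F$ with $F\in Y$;
\item $D$ is generated by the words $\overline F\,F$ with $F\in Y$;
\item $R$ is generated by the permutations in which $j$ precedes $i$ whenever $i\prec j$.
\end{itemize}

\begin{lemma}
\label{l:mono}
$Y\subset U\cap D\subset Y\cup R$, and $Y\cap R$ is the vertex set of $Y$.
\end{lemma}

\begin{proof}
Only the second inclusion needs proof. A word of $U$ first increases and then decreases, and a word of $D$ does the opposite. So every $w\in U\cap D$ is monotone. If $w$ decreases, it is a subword of $n\cdots21\in R$.

Suppose that $w$ increases. As a subword of some $F\overline F$, it has at most its last letter in $\overline F$, so deleting its last letter leaves a chain. In the same way $w\in D$ shows that deleting its first letter leaves a chain. If $w$ has at least three letters, then any two consecutive letters are comparable, and $w\in Y$ by transitivity. The only remaining way to have $w\notin Y$ is $w=ij$ with $i,j$ incomparable. Then some linear extension of the reverse of $\prec$ places $i$ before $j$, so $w\in R$.
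\end{proof}

\begin{proposition}
\label{p:all}
For every nonempty finite simplicial complex $Y$, the suspension $\Sigma Y$ is homotopy equivalent to a permutation complex.
\end{proposition}

\begin{proof}
Call two permutation complexes $A,B$ on one alphabet a \emph{cone pair} if the generators of $A$ share their first letter and those of $B$ share their last letter. Then $A\cup B$ is a permutation complex, and $A\cup B\simeq\Sigma(A\cap B)$ by Lemma \ref{l:union}.

Placing a new letter before the generators of $A$ and after those of $B$ gives another cone pair, and adds an isolated point to the intersection. Moreover, for nonempty $Y_1,Y_2$,
\[
\Sigma(Y_1\sqcup Y_2)\simeq\Sigma Y_1\vee\Sigma Y_2\vee S^1\simeq\Sigma\big((Y_1\vee Y_2)\sqcup\text{point}\big).
\]
Hence $\Sigma Y$ is equivalent to the suspension of a connected complex together with some isolated points. It therefore suffices to find, for connected $Y$, a cone pair with $A\cap B\simeq Y$.

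Replacing $Y$ by $\sd Y$, we may assume that $Y$ is a complex of chains as above. Choose a spanning tree $T\subset Y$. Let $A$ be generated by
\[
a\,b\,F\,\overline F\quad(F\in Y),\qquad a\,F\,b\,\overline F\quad(F\in T),\qquad a\,\pi\,b\quad(\pi\text{ a generator of }R),
\]
and let $B$ be generated by the words $\overline F\,F\,a\,b$ with $F\in Y$. Put $H=D\cap(T\cup R)$. The words of $A\cap B$ are as follows.
\begin{itemize}
\item Those that contain $a$ are $a$ and $ab$.
\item Those that contain $b$ but not $a$ are the words $ub$ with $u\in H$.
\item Those that contain neither form $D\cap(U\cup R)$, which equals $Y\cup H$ by Lemma \ref{l:mono}.
\end{itemize}
Thus $A\cap B=Y\cup C$, where $C$ is the cone $(H\sqcup\{a\})*b$. By Lemma \ref{l:mono}, $Y\cap C=Y\cap H=T$. Since $C$ and $T$ are contractible,
\[
A\cap B\simeq(Y\cup C)/C=Y/T\simeq Y. \qedhere
\]
\end{proof}

For the converse we fix one letter and keep track of its position in each generator, as Govc \cite{Govc} does in simplifying a presentation of the fundamental group. Here the position is used to cut the whole complex into two contractible halves.

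\begin{proposition}
\label{p:only}
Every permutation complex is homotopy equivalent to the suspension of a nonempty finite simplicial complex.
\end{proposition}

\begin{proof}
Let $X$ be generated by $\sigma_1,\ldots,\sigma_m$, and let $X_i$ be the simplex $\sigma_i$. A point $x\in X$ is a word whose letters $u$ carry positive weights $x_u$ with sum $1$. Absent letters have weight $0$. Fix a letter $v$. Let $\ell_i(x)$ and $r_i(x)$ be the total weights of the letters that come before and after $v$ in $\sigma_i$, so that $\ell_i(x)+r_i(x)=1-x_v$. Set
\[
X^-=\bigcup_{i=1}^m\{x\in X_i:\ell_i(x)\leq r_i(x)\},\qquad
X^+=\bigcup_{i=1}^m\{x\in X_i:\ell_i(x)\geq r_i(x)\}.
\]
Then $X=X^-\cup X^+$ and $v\in X^-\cap X^+$. Cut every simplex of $X$ along the zero sets of all $m$ linear functions $\ell_i-r_i$, and subdivide barycentrically. This gives a finite triangulation of $X$ in which $X^-$ and $X^+$ are subcomplexes. By Lemma \ref{l:union}, it remains to show that both are contractible.

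For $0\leq t\leq1$ define $h_t(x)$ as follows. Remove a total weight of $t(1-x_v)/2$ from the letters of $x$ other than $v$, exhausting them one by one from left to right. Then rescale the remaining weight, which is at least $1/2$, to $1$. Explicitly, before rescaling, the weight of $u\neq v$ becomes
\[
\min\big\{x_u,\ \max\{0,\ s_u-t(1-x_v)/2\}\big\},
\]
where $s_u$ is the total weight of the letters other than $v$ up to and including $u$. This defines a continuous homotopy of each $X_i$. Letters of weight $0$ have no effect on it, so these homotopies agree on common faces and give a homotopy of $X$, with $h_0$ the identity.

Let $x\in X_i$ satisfy $\ell_i(x)\leq r_i(x)$, that is, $\ell_i(x)\leq(1-x_v)/2$. No weight after $v$ is removed until all the weight before $v$ is gone, and it is gone by time $t=1$. So $\ell_i\leq r_i$ holds at every $h_t(x)$, and $\ell_i(h_1(x))=0$. Hence $h_t$ deforms $X^-$, within itself, into the complex generated by the suffixes of $\sigma_1,\ldots,\sigma_m$ that start at $v$. That complex is a cone contained in $X^-$, so $X^-$ is contractible. Reading words from right to left gives the same for $X^+$.
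\end{proof}

\section{Concluding Remarks}
\label{s:con}

Theorem \ref{t:sharp} settles how many suspensions a realization requires. Two other measures of its size remain to be understood.
\begin{itemize}
\item
Two permutations generate only contractible spaces and wedges of spheres \cite[Theorem 1.6]{CLM}, while the constructions above use a number of permutations that depends on $Y$. Is there a fixed $m$ such that $m$ permutations realize every finite complex up to iterated suspension?
\item
For $Y$ on $n$ vertices, Theorem \ref{t:two} realizes $\Sigma^2Y$ on $n+2$ letters, whereas Proposition \ref{p:all} passes to a barycentric subdivision. Can $\Sigma Y$ always be realized on $O(n)$ letters?
\end{itemize}

\end{document}
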